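\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\norm}{\mathrm{norm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[The linear Chern-Hopf-Thurston conjecture]{A short proof of the linear Chern-Hopf-Thurston conjecture}
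\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng and Wang proved that every perverse sheaf on a complex projective manifold $X$ has nonnegative Euler characteristic, provided that $\pi_1(X)$ has a large linear representation over some field. We give a short proof of their theorem, in its stronger form for conormal varieties, with no assumption on the field or on semisimplicity.

The main step is to pull a conormal variety back along the transpose of a single Higgs field. Its intersection number with the zero section then becomes a sum of top Chern numbers of nef bundles. Shafarevich morphisms, period domains and variations of pure or mixed Hodge structure are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of determining the sign of the Euler characteristic of a nonpositively curved manifold goes back to Hopf. Its topological version keeps only one consequence of the curvature assumption, namely that the universal cover is contractible.

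\begin{conj}[Chern-Hopf-Thurston]\label{conj:CHT}
Every closed aspherical manifold $X$ of real dimension $2n$ satisfies $(-1)^n\chi(X)\geq 0$.
\end{conj}

Gromov \cite{Gro} established this inequality for K\"ahler hyperbolic manifolds by $L^2$ methods. For projective manifolds, Liu, Maxim and Wang \cite{LMW} proposed an approach through perverse sheaves, which Arapura and Wang \cite{AW} developed further. Call a homomorphism $\rho$ from $\pi_1(X)$ to a group \emph{large} if $\rho(\pi_1(Z_{\norm}))$ is infinite for each positive-dimensional subvariety $Z\subset X$. One says that $X$ has \emph{large fundamental group} when the identity of $\pi_1(X)$ is large. Aspherical projective manifolds have this property.

\begin{conj}[Arapura-Wang]\label{conj:AW}
On a projective manifold with large fundamental group, all perverse sheaves have nonnegative Euler characteristic.
\end{conj}

Arapura and Wang proved this for linear fundamental groups under a rigidity hypothesis. Deng and Wang \cite{DW} then settled the linear case completely. The purpose of this paper is to give a simpler proof of their result.

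\begin{theorem}[Deng-Wang]\label{thm:perverse}
Suppose that the fundamental group of a projective manifold $X$ has a large representation $\rho:\pi_1(X)\to \GL(r,K)$ over a field $K$. Then every perverse sheaf $\cP$ on $X$ satisfies $\chi(X,\cP)\geq 0$. In particular, $(-1)^{\dim X}\chi(X)\geq 0$.
\end{theorem}

When the fundamental group is large, so is every representation with finite kernel. This gives the linear case of both conjectures.

\begin{corollary}
Conjectures \ref{conj:CHT} and \ref{conj:AW} are true for projective manifolds whose fundamental group has a linear representation with finite kernel.
\end{corollary}

As in \cite{DW}, the statement actually proved concerns the conormal variety $T^*_ZX$ of a subvariety $Z$ and its intersection number with the zero section,
\[
e(Z):=T^*_ZX\cdot T^*_XX .
\]

\begin{theorem}[Deng-Wang]\label{thm:main}
Under the hypothesis of Theorem \ref{thm:perverse}, we have $e(Z)\geq 0$ for every subvariety $Z\subset X$.
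\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:perverse} assuming Theorem \ref{thm:main}]
Theorem \ref{thm:index} below writes $\chi(X,\cP)$ as a sum of numbers $e(Z_i)$ with positive coefficients. For the last assertion take $\cP=\Q_X[\dim X]$.
\end{proof}

The entries of $\rho$ generate a finitely generated field. In characteristic zero we may therefore take $K=\C$.

\subsection{Sketch of the proof}
Consider a subvariety $Z$ of least dimension with $e(Z)<0$.

\textbf{Step (i).} A multivalued one-form that is nonzero along $Z$ would express $e(Z)$ as a nonnegative combination of numbers $e(Y)$ with $Y\subsetneq Z$. So there is no such form. Harmonic maps to buildings are then constant along $Z$, and the monodromy on $Z$ of any local system on $X$ spans a finitely generated additive group of matrices. In positive characteristic such a group is finite, and the proof ends here.

\textbf{Step (ii).} Suppose that $\Theta:TX\to \End E$ is the Higgs field of a successive extension of harmonic bundles, and that it is injective on the general tangent space of each subvariety $Y\subset Z$. A dimension count identifies the components of the preimage of $T_Z^*X$ under the transpose of $\Theta$. The result is a formula
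\begin{equation}\label{eq:formula}
e(Z)=\sum_i m_i\int_{Y_i'}c_{\dim Y_i}(S_i^*),\qquad m_i>0,
\end{equation}
where $Y_i'$ is a resolution of a subvariety $Y_i\subset Z$ and $S_i^*$ is a nef bundle. Hence $e(Z)\geq 0$.

\textbf{Step (iii).} For $K=\C$ we build such a $\Theta$ from the harmonic one-forms with values in harmonic bundles of rank at most $r^2$. If injectivity failed on $Y$, Sard's theorem would give a positive-dimensional closed complex submanifold, in a cover of a resolution of $Y$, along which all these forms and Higgs fields vanish. By Step (i) this submanifold is compact and $\rho$ has finite image on it, contrary to largeness.

\subsection{Relation with earlier work}
The only previous proof known to us is that of \cite{DW}, surveyed in \cite{Den}. It depends on the reduction maps, Shafarevich morphisms and variations of Hodge structure constructed in \cite{Eys,EKPR,DYK,DY}, and on the positivity theorem for period domains in \cite{AW}. It also needs separate arguments for non-normal subvarieties and for mixed period maps with non-discrete monodromy. None of this enters below. We do keep the two analytic foundations of those works, the theories of Corlette-Simpson and of Gromov-Schoen. The results that we quote are stated in Section \ref{sec:prelim}.

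Step (i) follows the strategy of Deng and Wang. In particular, Proposition \ref{prop:reduce} is a condensed form of their vanishing cycle argument \cite[Section 3]{DW}. Lemma \ref{lem:bounded} belongs to the theory of Katzarkov and Eyssidieux \cite{Kat,Eys}, and the passage from boundedness to integrality is as in \cite{BKT}. We prove all of these directly.

The simplification lies mainly in Steps (ii) and (iii), which also draw on known ideas. The combination of the index theorem with nefness comes from \cite{LMW,AW}, and a related dimension count occurs in \cite[Section 5.1]{DW}. The negativity of kernels of Higgs fields is due to Zuo \cite{Zuo}; see also Brunebarbe \cite{Bru}. Nef bundles obtained by resolving a Gauss map appear in \cite{BKT}. Level sets of pluriharmonic maps with discrete monodromy were studied by Mok \cite{Mok}, and compactness of such level sets is a central theme of \cite{Eys}. Finally, the insight that first cohomology controls the non-semisimple case is from \cite{EKPR}. Our version of it, Lemma \ref{lem:formal}, is the formality argument of Goldman-Millson \cite{GM} and Simpson \cite{Sim}.

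\subsection*{Notation and Convention}
\begin{itemize}
\item Manifolds are connected, varieties are irreducible, and subvarieties are closed. Throughout, $X$ is a complex projective manifold of dimension $n$ with universal cover $\widetilde X$. We write $Z_{\reg}$ and $Z_{\norm}$ for the smooth locus and the normalization of $Z$.
\item Given a map $Y\to X$ and a representation $\tau$ of $\pi_1(X)$, we write $\tau(\pi_1(Y))$ for the image of the composite representation.
\item For a group $G$ of matrices, $\Z G$ is the additive group of matrices generated by $G$.
\item $\Aut(\C)$ is the group of all field automorphisms of $\C$. It acts entrywise on matrices and representations, and we write $\tau^\sigma=\sigma\circ\tau$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conormal varieties and characteristic cycles}
Let $\lambda$ be the tautological one-form on $T^*X$. The conormal variety $T_Z^*X$ is the closure of the conormal bundle of $Z_{\reg}$, and $\lambda$ vanishes on it. Conversely, an $n$-dimensional conic subvariety of $T^*X$ on whose smooth locus $d\lambda$ vanishes is the conormal variety of its image in $X$.

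\begin{theorem}[{\cite{Kas}, \cite[Theorem 4.3.25, Corollary 5.2.24]{Dim}}]\label{thm:index}
The characteristic cycle of a perverse sheaf $\cP$ on $X$ is a finite sum $\sum n_i\,T^*_{Z_i}X$ with $n_i>0$, and $\chi(X,\cP)=\sum n_i\,e(Z_i)$.
\end{theorem}

We need one more standard fact.

\begin{lemma}\label{lem:isotropic}
Let $W$ be a subvariety of $T^*_ZX$, and let $Y$ be the closure of its image in $X$. Then $W\subset T^*_YX$.
\end{lemma}

\begin{proof}
The form $\lambda$ pulls back to zero on a resolution of $T^*_ZX$, and some subvariety of this resolution maps onto $W$. By generic smoothness, $\lambda$ vanishes on $W_{\reg}$. At a general point $\xi\in W$ the map $W\to Y$ is a submersion, so $\xi$ annihilates the tangent space of $Y$.
\end{proof}

\subsection{Intersection numbers and nef bundles}
Let $V$ be a vector bundle of rank $m$ on a projective manifold $Y$, and let $A$ be an $m$-cycle on its total space. The number $A\cdot 0_V$ is the degree of the pullback of $A$ by the zero section. It depends only on the rational equivalence class of $A$. We use the following facts.

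\begin{enumerate}
\item[(I1)] For a morphism $g:Y'\to Y$ of projective manifolds, pushforward along $g^*V\to V$ preserves this number. If $V'\subset V$ is a subbundle of corank $\dim Y$, then $V'\cdot 0_V=\int_Yc_{\dim Y}(V/V')$. See \cite[Sections 3.3 and 6.2]{Ful}.
\item[(I2)] Let $\psi:V\to T^*X$ be a map of bundles on $X$, and let $\Lambda\subset T^*X$ be a subvariety of dimension $n$. The components $W_i$ of $\psi^{-1}(\Lambda)$ have dimension at least $m$. If they all have dimension $m$, then $\psi^*[\Lambda]=\sum m_i[W_i]$ with $m_i>0$ \cite[Proposition 7.1 and Section 8.1]{Ful}. As $\psi$ preserves zero sections, it follows that $\Lambda\cdot T^*_XX=\sum m_i\,W_i\cdot 0_V$.
\item[(I3)] The dual $V^*$ is nef if, for every morphism $\nu:C\to Y$ from a smooth projective curve, all line subbundles of $\nu^*V$ have degree $\leq 0$. In that case $\int_Yc_{\dim Y}(V^*)\geq 0$. See \cite[Proposition 6.1.18 and Theorem 8.2.1]{Laz}.
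\end{enumerate}

\subsection{Harmonic bundles}
A \emph{Higgs bundle} is a holomorphic bundle $E$ with a holomorphic bundle map $\Theta:TX\to\End E$ whose values at each point commute. Equivalently, the operator $\bar\partial_E+\Theta$ has square zero.

Let $(V,D)$ be a flat complex bundle with a hermitian metric $h$. There is a unique decomposition $D=\partial+\bar\partial+\theta+\theta^*$ in which $\partial+\bar\partial$ is a unitary connection and $\theta$ is an $\End V$-valued $(1,0)$-form. Put
\[
D'=\partial+\theta^*,\qquad D''=\bar\partial+\theta,\qquad D^c=D''-D'.
\]
One calls $V$ a \emph{harmonic bundle} if $(D'')^2=0$. It is then a Higgs bundle with field $\theta$. The following facts hold on any projective manifold; see \cite{Cor} and \cite[Sections 1, 2 and 4]{Sim}.

\begin{enumerate}
\item[(H1)] A flat bundle has a harmonic metric if and only if it is semisimple.
\item[(H2)] Pullbacks, direct sums, tensor products, duals and complex conjugates of harmonic bundles are harmonic. Replacing $\theta$ by $i\theta$, while keeping $\bar\partial$ and $h$, gives another harmonic bundle.
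\item[(H3)] On a curve, every $\theta$-stable holomorphic subsheaf of a harmonic bundle has degree $\leq 0$.
\item[(H4)] A $V$-valued one-form is harmonic if and only if both $D'$ and $D''$ kill it. Harmonic forms represent the cohomology of $D$, and also that of $D^c$. A form that is $D$-closed and $D^c$-exact lies in the image of $D^cD=-DD^c$. In particular, such a form is zero if it has degree one.
\end{enumerate}

\subsection{Harmonic maps to buildings}
Let $k$ be a non-archimedean local field of any characteristic. The extended Bruhat-Tits building $\Delta$ of $\GL(N,k)$ is the space of ultrametric norms on $k^N$. Each basis $(b_j)$ gives an apartment, consisting of the norms $\|\sum x_jb_j\|=\max_j e^{t_j}|x_j|$. The coordinates $t_j$ identify it isometrically with $\R^N$. On the intersection of two apartments, the two systems of coordinates differ by a permutation and a translation.

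\begin{theorem}[Gromov-Schoen]\label{thm:GS}
Let $\tau:\pi_1(X)\to \GL(N,k)$ be irreducible. There are a locally Lipschitz $\tau$-equivariant map $u:\widetilde X\to\Delta$ and an open set $R\subset X$, whose complement has real Hausdorff codimension at least two, with the following property. Near each point over $R$, the map $u$ takes values in one apartment, and its coordinates $u_1,\dots,u_N$ are pluriharmonic.
\end{theorem}

See \cite[Theorems 2.4, 6.4 and Section 7]{GS}, and \cite{BBT} for an account in terms of norms. To match the formulations, write $\Delta=\Delta_0\times\R$, where $\Delta_0$ is the building of $\mathrm{PGL}(N,k)$. An irreducible $\tau$ fixes no point at infinity of $\Delta_0$, which is the condition needed for existence (see also \cite[Section 2]{KS}). The $\R$-component of $u$ is a primitive of a harmonic one-form on $X$.

By \cite{Shi}, a locally bounded holomorphic function extends across a closed set of real Hausdorff codimension at least two. We will apply this to $X\setminus R$.

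\subsection{Two finiteness lemmas}
The first lemma is a variant of a trace argument of Bass \cite{Bas}.

\begin{lemma}\label{lem:span}
Let $K$ be a field and $G\subset \GL(N,K)$ a finitely generated group. If all eigenvalues of all elements of $G$ are integral over $\Z$, then $\Z G$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
We may take $K$ algebraically closed, and we use induction on $N$. Suppose that $G$ is irreducible. By Burnside's theorem it contains a basis $(g_j)$ of the matrix algebra. The map $x\mapsto(\tr (xg_j))_j$ embeds $\Z G$ in $O^{N^2}$, where $O$ is the ring of elements integral over $\Z$ in the field generated by the entries of $G$. That field is finitely generated, so $O$ is a finite field or the ring of integers of a number field. Hence $\Z G$ is finitely generated.

Otherwise $G$ is block upper triangular, and its two diagonal blocks form groups $G_1,G_2$ to which the induction hypothesis applies. Let $b_1,\dots,b_l$ be the upper right blocks of a finite symmetric generating set. The upper right block of any product of generators lies in $\sum_j(\Z G_1)\,b_j\,(\Z G_2)$, which is finitely generated.
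\end{proof}

\begin{lemma}\label{lem:finite}
Let $A$ be a finitely generated additive group of complex matrices. If $T\subset A$ and $\sigma(T)$ is bounded for each $\sigma\in\Aut(\C)$, then $T$ is finite.
\end{lemma}

\begin{proof}
Working entry by entry, we may assume $A\subset\C$. Let $a_1,\dots,a_l$ be a basis of $A$. The span of the vectors $(\sigma a_1,\dots,\sigma a_l)$ in $\C^l$ is stable under $\Aut(\C)$, so its reduced echelon basis is rational. It lies in no rational hyperplane, so it is all of $\C^l$. Hence the integer coordinates of $a\in A$ are fixed linear combinations of finitely many conjugates $\sigma(a)$. They are therefore bounded on $T$.
\end{proof}

\section{Multivalued one-forms and integrality}

In this section we reduce Theorem \ref{thm:main} to subvarieties on which all monodromy is integral. This already proves the theorem in positive characteristic.

\subsection{Reduction to inert subvarieties}
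A projective subvariety $\Sigma\subset T^*X$ is finite over its image $Z$ in $X$, since the projection is proper and affine. We regard it as a multivalued one-form defined along $Z$.

\begin{definition}
A subvariety $Z\subset X$ is \emph{inert} if every projective subvariety of $T^*X$ with image $Z$ is contained in $T_Z^*X$.
\end{definition}

\begin{proposition}\label{prop:reduce}
If $Z$ is not inert, then $e(Z)$ is a nonnegative rational combination of numbers $e(Y)$ with $Y\subsetneq Z$.
\end{proposition}

\begin{proof}
Put $\Lambda=T_Z^*X$, and choose a projective subvariety $\Sigma\not\subset\Lambda$ with image $Z$. Over some dense Zariski open set $Z^\circ\subset Z_{\reg}$, the variety $\Sigma$ is \'etale and disjoint from $\Lambda$. The part of $\Lambda\times_Z\Sigma$ over $Z^\circ$ is a vector bundle on an open subset of $\Sigma$. Its closure $M$ is a variety of dimension $n$. The morphism
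\[
M\times\C\to T^*X\times\C,\qquad (\xi,\zeta,s)\mapsto(\xi+s\zeta,s),
\]
is finite, because $\Sigma$ is finite over $X$. The image at $s=0$ is $\Lambda$. Call the image at $s=1$ the variety $L$. Then positive multiples of $\Lambda$ and $L$ are rationally equivalent.

The pullback of $\lambda$ under $(\xi,\zeta)\mapsto\xi+\zeta$ is the sum of its pullbacks from $\Lambda$ and from $\Sigma$. The first is zero. The second is closed, since holomorphic forms on a projective resolution of $\Sigma$ are closed. So $d\lambda$ vanishes on $L_{\reg}$. Also, $L$ misses the zero section over $Z^\circ$.

Let $\cL\subset T^*X\times\C$ be the closure of $\{(\xi,s): s\neq0,\ s\xi\in L\}$. Its fiber at $s=0$ is an effective $n$-cycle $C$, possibly zero, rationally equivalent to $L$. This cycle is conic, because $\cL$ is stable under $(\xi,s)\mapsto(t\xi,t^{-1}s)$. It lies over $Z\setminus Z^\circ$, because $s\xi\in L$ holds on all of $\cL$.

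Finally, $d\lambda$ vanishes on the fibers with $s\ne0$, so $d\lambda\wedge ds=0$ on $\cL_{\reg}$. Near a general point of any component of $\{s=0\}$, the normalization of $\cL$ is smooth and $s=z^j$ for a local coordinate $z$. Thus $d\lambda\wedge dz=0$, and $d\lambda$ restricts to zero on $\{z=0\}$. Every component of $C$ is therefore a conormal variety $T^*_YX$ with $Y\subset Z\setminus Z^\circ$.
\end{proof}

\subsection{Monodromy on inert subvarieties}

\begin{proposition}\label{prop:integral}
Let $Z$ be inert, and let $\tau:\pi_1(X)\to\GL(N,K)$ be a representation over any field. Then $\Z\,\tau(\pi_1(Z))$ is a finitely generated abelian group.
\end{proposition}

We first consider local fields.

\begin{lemma}\label{lem:bounded}
Let $Z$ be inert, and let $\tau:\pi_1(X)\to\GL(N,k)$ be a representation over a non-archimedean local field. Then all eigenvalues of elements of $\tau(\pi_1(Z))$ have absolute value one.
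\end{lemma}

\begin{proof}
Passing to Jordan-H\"older factors, we may assume that $\tau$ is irreducible. Take $u$ and $R$ from Theorem \ref{thm:GS}. The local holomorphic forms $\partial u_1,\dots,\partial u_N$ are well defined on $R$ up to order, and they are bounded because $u$ is locally Lipschitz. Their elementary symmetric functions thus extend to sections $s_j\in H^0(X,\mathrm{Sym}^j\Omega^1_X)$. Consider the algebraic set
\[
\Sigma=\{\xi\in T^*X:\ \xi^N-s_1\xi^{N-1}+\dots+(-1)^Ns_N=0\ \text{ in }\mathrm{Sym}^N T^*X\}.
\]
It contains the values of the $\partial u_j$. It is compact, since for a unit vector $v$ the number $\xi(v)$ is a root of a monic polynomial with bounded coefficients. Hence
\[
q(x,v)=\max\{|\xi(v)|:\xi\in\Sigma\cap T_x^*X\}
\]
is an upper semicontinuous function on $TX$. Applying inertness to the components of $\Sigma|_Z$, we find a dense Zariski open set $Z^\circ\subset Z_{\reg}$ such that $q=0$ on $TZ^\circ$.

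Let $c:[0,1]\to\widetilde X$ be a smooth path lying over $Z^\circ$ and contained in a coordinate chart. By Fubini's theorem, for almost every small $a\in\C^n$ the point $c(t)+a$ lies over $R$ for almost every $t$. For such $a$, the Lipschitz property gives
\[
\mathrm{dist}\big(u(c(0)+a),u(c(1)+a)\big)\leq 2\sqrt N\int_0^1q\big(c(t)+a,\dot c(t)\big)\,dt .
\]
The right side tends to zero with $a$, by dominated convergence. So $u$ is locally constant on the preimage of $Z^\circ$.

This preimage is dense in the preimage $\widetilde Z$ of $Z$, and it has finitely many components in a suitable neighborhood of each point of $\widetilde Z$. By continuity, $u$ is constant on each connected component of $\widetilde Z$. Thus $\tau(\pi_1(Z))$ preserves a norm on $k^N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integral}]
By Lemma \ref{lem:span}, it is enough to show that each eigenvalue $\mu$ of an element of $\tau(\pi_1(Z))$ is integral over $\Z$. Suppose not. We change fields in the manner of Tits \cite[Lemma 4.1]{Tit}.

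The field generated by $\mu$ embeds in a non-archimedean local field so that $|\mu|>1$. Indeed, a transcendental $\mu$ can be sent to any transcendental element of absolute value greater than one, and a non-integral algebraic number has a pole at some finite place. Local fields have infinite transcendence degree over their prime fields. So, after a finite extension of the target, the embedding extends to the finitely generated field generated by $\mu$ and the entries of $\tau$. This contradicts Lemma \ref{lem:bounded}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in positive characteristic}
Suppose that $Z$ has least dimension among subvarieties with $e(Z)<0$. By Proposition \ref{prop:reduce} it is inert. By Proposition \ref{prop:integral}, the abelian group $\Z\,\rho(\pi_1(Z))$ is finitely generated. It is killed by the characteristic of $K$, so it is finite. As $\rho$ is large, $Z$ is a point. But then $e(Z)=1$, a contradiction. \qed

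\section{Higgs fields and positivity}

\subsection{Positivity from a Higgs field}
We call a Higgs bundle a \emph{successive extension of harmonic bundles} if it has a filtration by Higgs subbundles whose graded pieces underlie harmonic bundles. By (H2), this property passes to pullbacks and to endomorphism bundles.

\begin{proposition}\label{prop:positive}
Let $(E,\Theta)$ be a successive extension of harmonic bundles on $X$, and let $Z\subset X$ be a subvariety. Suppose that for every subvariety $Y\subset Z$, the map $\Theta:T_yY\to\End E_y$ is injective at a general point $y\in Y$. Then $e(Z)\geq0$.
\end{proposition}

\begin{proof}
Let $H=\End E$, let $m$ be its rank, and let $\psi:H^*\to T^*X$ be the transpose of $\Theta$.

Fix a subvariety $Y\subset Z$. Over a dense Zariski open set $Y^\circ\subset Y_{\reg}$, the spaces $\Theta(T_yY)$ form a subbundle of $H$ of rank $\dim Y$. Resolving the corresponding rational section of a Grassmann bundle, we obtain a projective resolution $g:Y'\to Y$ on which it extends to a subbundle $S\subset g^*H$. The total space of the annihilator $S^\perp\subset g^*H^*$ has dimension $m$. It maps properly and birationally onto a subvariety $W_Y\subset H^*$. By (I1),
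\[
W_Y\cdot 0_{H^*}=\int_{Y'}c_{\dim Y}(S^*).
\]

We claim that this number is nonnegative. Each fiber of $S$ consists of commuting endomorphisms, and the Higgs field of $g^*E$ takes values in $S$. Both statements hold on a dense open set, hence everywhere. The Higgs field of $g^*H$ is the commutator with that of $g^*E$, so it kills $S$. Now let $\nu:C\to Y'$ be a morphism from a smooth projective curve. A line subbundle of $\nu^*S$ is killed by the Higgs field of $\nu^*g^*H$, and it injects as a sheaf into one of the harmonic graded pieces. By (H3) it has degree $\leq0$. The claim follows from (I3).

Now let $W$ be any component of $\psi^{-1}(T_Z^*X)$, and let $Y\subset Z$ be the closure of its image in $X$. Lemma \ref{lem:isotropic}, applied to the closure of $\psi(W)$, gives $\psi(W)\subset T_Y^*X$. In other words, a point of $W$ over $y\in Y^\circ$ annihilates $\Theta(T_yY)$. Hence $W\subset W_Y$. Since $\dim W\geq m=\dim W_Y$, we have $W=W_Y$. So (I2) applies and gives formula \eqref{eq:formula}, all of whose terms are nonnegative.
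\end{proof}

\subsection{Higgs fields from harmonic one-forms}
It remains to find a Higgs bundle to which Proposition \ref{prop:positive} applies.

\begin{proposition}\label{prop:injective}
Suppose that $\rho:\pi_1(X)\to\GL(r,\C)$ is large. There is a successive extension of harmonic bundles $(E,\Theta)$ on $X$ such that $\Theta$ is injective on the general tangent space of every subvariety $Y$ contained in an inert subvariety.
\end{proposition}

We begin with the construction. Let $\cA$ be the collection of pairs $(V,\alpha)$, where $V$ is a harmonic bundle on $X$ of rank at most $r^2$ and $\alpha$ is a harmonic $V$-valued one-form, possibly zero. We denote such a pair by $\alpha$ alone. By (H4), the operators
\[
\begin{pmatrix}D&\alpha\\0&d\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}D''&\alpha\\0&\bar\partial\end{pmatrix}
\]
on $V\oplus\C$ have square zero.

The first is a flat connection. Choose a flat frame on $\widetilde X$. Let $\tau_\alpha$ be the monodromy representation, and let $h_\alpha$ be the matrix of the metric $h\oplus1$ in this frame. Thus $h_\alpha$ is a smooth $\tau_\alpha$-equivariant map from $\widetilde X$ to the space of positive hermitian matrices. By (H1) and (H4), every extension of the trivial character by a semisimple representation of rank at most $r^2$ is isomorphic to some $\tau_\alpha$. In particular, up to isomorphism, the family $\{\tau_\alpha\}$ is stable under $\Aut(\C)$.

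The second operator defines a Higgs bundle $E_\alpha$, an extension of $\mathcal O_X$ by $V$, with field
\[
\Theta_\alpha=\begin{pmatrix}\theta&\alpha^{1,0}\\0&0\end{pmatrix}.
\]
Call a tangent vector $v$ \emph{null} if $\Theta_\alpha(v)=0$ for all $\alpha\in\cA$. The null vectors at a point form a complex subspace. Each $\ker\Theta_\alpha$ is Zariski closed in $TX$, so finitely many $\alpha$ suffice to cut out the null vectors. Let $(E,\Theta)$ be the direct sum of the corresponding $E_\alpha$. It is a successive extension of harmonic bundles, and $\ker\Theta$ is the set of null vectors.

In the next lemma we view $TX$ as the real tangent bundle.

\begin{lemma}\label{lem:null}
For a tangent vector $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $v$ is null;
\item[(b)] $(\theta+\theta^*)(v)=0$ and $\alpha(v)=0$ for all $(V,\alpha)\in\cA$;
\item[(c)] $dh_\alpha$ vanishes on a lift of $v$ to $\widetilde X$, for all $\alpha\in\cA$.
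\end{enumerate}
\end{lemma}

\begin{proof}
A metric is parallel in the direction $v$ exactly when the self-adjoint part of the connection vanishes on $v$. For $h\oplus 1$ that part is
$\left(\begin{smallmatrix}\theta+\theta^*&\alpha/2\\ \alpha^*/2&0\end{smallmatrix}\right)$.
So (b) and (c) are equivalent.

Let $(V,\alpha)\in\cA$. The conjugate pair $(\overline V,\bar\alpha)$ is in $\cA$, and the $(1,0)$-part of $\bar\alpha$ is the conjugate of $\alpha^{0,1}$. So (a) implies (b).

We obtain another member of $\cA$ by replacing $\theta$ with $i\theta$ and $\alpha$ with $i\alpha^{1,0}+\alpha^{0,1}$. Indeed, this substitution multiplies each type component of $D'\alpha$ and $D''\alpha$ by a constant. Condition (b) for the old and new pairs gives $\theta(v)=0$ and $\alpha^{1,0}(v)=0$. So (b) implies (a).
\end{proof}

The following lemma is the reason that extensions of length one are enough.

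\begin{lemma}\label{lem:formal}
Let $g:F\to X$ be a morphism from a projective manifold such that every vector in the image of $dg$ is null. Then $\tau(\pi_1(F))$ is bounded for every representation $\tau:\pi_1(X)\to\GL(r,\C)$.
\end{lemma}

\begin{proof}
Split a Jordan-H\"older filtration of the flat bundle of $\tau$ smoothly. This identifies it with a sum of harmonic bundles $V=\bigoplus V_l$, equipped with a connection $D+\sum_{j\geq1}\eta_j$. Here $\eta_j$ is a one-form with values in the harmonic bundle $\mathfrak n_j=\bigoplus_l\Hom(V_{l+j},V_l)$, and the sum is finite. Flatness means that
\begin{equation}\label{eq:flat}
D\eta_j=-\sum_{a+b=j}\eta_a\wedge\eta_b .
\end{equation}

We first arrange, by induction on $j$, that $D^c\eta_j=0$. If this holds for smaller indices, then \eqref{eq:flat} and the Leibniz rule show that $D^c\eta_j$ is $D$-closed. By (H4), it equals $D^cD\phi$ for a section $\phi$ of $\mathfrak n_j$. Conjugating the connection by $1+\phi$ replaces $\eta_j$ with $\eta_j-D\phi$ and leaves the earlier terms unchanged. This completes the induction.

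By (H4), each $\eta_j$ is now the sum of a harmonic form and a $D^c$-exact form. The rank of $\mathfrak n_j$ is at most $r^2$, so the harmonic form pulls back to zero on $F$ by Lemma \ref{lem:null}. Hence $g^*\eta_j$ is $D^c$-exact. If $g^*\eta_a=0$ for all $a<j$, then $g^*\eta_j$ is also $D$-closed by \eqref{eq:flat}, so it vanishes by (H4) on $F$. Thus all $g^*\eta_j$ vanish.

The pullback of $\tau$ is therefore the monodromy of $g^*D$. This connection is unitary, because $g^*\theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:injective}]
Let $Y'\to Y$ be a projective resolution, and let $U\subset Y'$ be a dense open set on which it is an isomorphism onto its image. Since $Y$ lies in an inert subvariety, Proposition \ref{prop:integral} and Lemma \ref{lem:finite} give the following criterion for every complex representation $\tau$ of $\pi_1(X)$:
\begin{equation}\label{eq:criterion}
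\text{a set } T\subset\tau(\pi_1(Y'))\text{ is finite if $\sigma(T)$ is bounded for each }\sigma\in\Aut(\C).
\end{equation}
Let $\cN_y\subset T_yY'$ be the complex subspace of vectors with null image in $TX$. We use the same notation on covers of $Y'$, and we pull the maps $h_\alpha$ back to its universal cover. Let $c$ be the largest real codimension of $\cN_y$ for $y\in Y'$. It is attained on an open set, hence at some point $y_0\in U$. We must show that $c=2\dim Y$. Suppose that $c<2\dim Y$.

\smallskip
\emph{A closed null submanifold.}
By Lemma \ref{lem:null}, there are functions $f_1,\dots,f_c$ with independent differentials at a point over $y_0$, each $f_j$ being the real or imaginary part of an entry of some $h_{\alpha_j}$. Put $\tau=\bigoplus_j\tau_{\alpha_j}$ and $\Gamma=\tau(\pi_1(Y'))$. Let $\widehat Y\to Y'$ be the associated Galois cover, with group $\Gamma$. (If $c=0$, then $\widehat Y=Y'$.) The functions descend to a smooth map $f:\widehat Y\to\R^c$, which is a submersion at a point over $U$.

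By Sard's theorem, $f$ has a regular fiber with a connected component $F$ that meets the preimage of $U$. At each $y\in F$ we have $\cN_y\subset\ker df=T_yF$. The codimension of $\cN_y$ is at most $c$, so $\cN_y=T_yF$. Thus $F$ is a closed submanifold of positive dimension whose tangent spaces are complex and null. In particular it is a complex submanifold.

\smallskip
\emph{Compactness.}
Choose a compact set $B\subset\widehat Y$ with $\Gamma B=\widehat Y$, and let
\[
T=\{\gamma\in\Gamma:\gamma B\cap F\neq\emptyset\}.
\]
Fix $\sigma\in\Aut(\C)$. With suitable frames, $\tau_{\alpha_j}^\sigma=\tau_{\beta_j}$ for some $\beta_j\in\cA$. Since $\tau^\sigma$ and $\tau$ have the same kernel, the $\tau^\sigma$-equivariant map $h_\sigma=\bigoplus_jh_{\beta_j}$ descends to $\widehat Y$. By Lemma \ref{lem:null} it is constant on $F$.

For $\gamma\in T$, the matrix $\sigma(\gamma)$ therefore carries a point of the compact set $h_\sigma(B)$ to the single point $h_\sigma(F)$. The general linear group acts properly on positive hermitian matrices, so $\sigma(T)$ is bounded. By \eqref{eq:criterion}, $T$ is finite. Hence the closed set $F\subset TB$ is compact.

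\smallskip
\emph{The contradiction.}
The immersion $F\to Y'$ is now finite, so $F$ is projective. Lemma \ref{lem:formal} shows that $\rho^\sigma(\pi_1(F))$ is bounded for each $\sigma$. By \eqref{eq:criterion}, $\rho(\pi_1(F))$ is finite.

The image $W$ of $F$ in $X$ has positive dimension, since $F$ meets the preimage of $U$. The map $F\to W_{\norm}$ lifts to the connected cover of $W_{\norm}$ defined by the image of $\pi_1(F)$. This cover is normal, hence irreducible, and the image of $F$ in it is a compact analytic subset of full dimension. So the cover is compact, and the image of $\pi_1(F)$ has finite index in $\pi_1(W_{\norm})$. Thus $\rho(\pi_1(W_{\norm}))$ is finite, although $\rho$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in characteristic zero}
We may assume $K=\C$. Suppose that $Z$ has least dimension among subvarieties with $e(Z)<0$. It is inert by Proposition \ref{prop:reduce}. The Higgs bundle of Proposition \ref{prop:injective} then satisfies the hypothesis of Proposition \ref{prop:positive} for $Z$. Hence $e(Z)\geq0$, a contradiction. \qed

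\begin{thebibliography}{EKPR}

\bibitem[AW]{AW} D. Arapura and B. Wang, \emph{Perverse sheaves on varieties with large fundamental groups}, J. Differential Geom. (2025).

\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[Bas]{Bas} H. Bass, \emph{Groups of integral representation type}, Pacific J. Math. \textbf{86} (1980), 15--51.

\bibitem[Bru]{Bru} Y. Brunebarbe, \emph{Semi-positivity from Higgs bundles}, arXiv:1707.08495.

\bibitem[BKT]{BKT} Y. Brunebarbe, B. Klingler and B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. \textbf{162} (2013), 2797--2813.

\bibitem[Cor]{Cor} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[Den]{Den} Y. Deng, \emph{Topology, hyperbolicity, and the Shafarevich conjecture for complex algebraic varieties}, arXiv:2512.24458.

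\bibitem[DW]{DW} Y. Deng and B. Wang, \emph{Linear Chern-Hopf-Thurston conjecture}, arXiv:2405.12012.

\bibitem[DY]{DY} Y. Deng and K. Yamanoi, \emph{Linear Shafarevich conjecture in positive characteristic, hyperbolicity and applications}, arXiv preprint (2024).

\bibitem[DYK]{DYK} Y. Deng, K. Yamanoi and L. Katzarkov, \emph{Reductive Shafarevich conjecture}, arXiv preprint (2023).

\bibitem[Dim]{Dim} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[Eys]{Eys} P. Eyssidieux, \emph{Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe}, Invent. Math. \textbf{156} (2004), 503--564.

\bibitem[EKPR]{EKPR} P. Eyssidieux, L. Katzarkov, T. Pantev and M. Ramachandran, \emph{Linear Shafarevich conjecture}, Ann. of Math. (2) \textbf{176} (2012), 1545--1581.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

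\bibitem[GM]{GM} W. Goldman and J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[Gro]{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[GS]{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{Index theorem for constructible sheaves}, Ast\'erisque \textbf{130} (1985), 193--209.

\bibitem[Kat]{Kat} L. Katzarkov, \emph{On the Shafarevich maps}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 173--216.

\bibitem[KS]{KS} N. Korevaar and R. Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997), 333--387.

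\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LMW]{LMW} Y. Liu, L. Maxim and B. Wang, \emph{Aspherical manifolds, Mellin transformation and a question of Bobadilla-Koll\'ar}, J. Reine Angew. Math. \textbf{781} (2021), 1--18.

\bibitem[Mok]{Mok} N. Mok, \emph{Factorization of semisimple discrete representations of K\"ahler groups}, Invent. Math. \textbf{110} (1992), 557--614.

\bibitem[Shi]{Shi} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. \textbf{15} (1968), 111--120.

\bibitem[Sim]{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Tit]{Tit} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Zuo]{Zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

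\end{thebibliography}

\end{document}
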